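\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\mfd}{\mathsf{mfd}}
\newcommand{\mccd}{\mathsf{mccd}}
\newcommand{\wid}{\mathsf{width}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\val}{\mathsf{val}}

\title{How Much Large Values Hinder Splitting Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimum flow decomposition (MFD) asks for the fewest weighted source-to-sink paths that add up to a given flow $X$ on a directed acyclic graph. C\'aceres et al.\ approximated the variant with arbitrary integer weights within a factor of $\lceil\log\Vert X\Vert\rceil+1$, where $\Vert X\Vert$ is the largest flow value. We prove that this ratio is optimal up to a constant factor. Unless $\mathsf{NP}=\mathsf{ZPP}$, for every sufficiently large $U$, no polynomial-time algorithm achieves ratio $(\log U)/160$ on flows with values in $\{1,\dots,U\}$. For non-negative weights, we show that the best possible ratio is exponentially larger. It is NP-hard to achieve ratio $U^{1/3-\varepsilon}$, even if the flow takes only three distinct values, while a single maximum flow computation achieves ratio $2\sqrt U$. Both lower bounds also hold for Minimum Cost Circulation Decomposition.
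\end{abstract}

\section{Introduction}

In the minimum flow decomposition (MFD) problem we are given a flow $X$ on a directed acyclic graph (DAG) $G$, and we must write $X$ as a weighted sum of as few source-to-sink paths as possible. The variant MFD$_\N$ requires non-negative integer weights, and MFD$_\Z$ allows all integers. Both are strongly NP-hard~\cite{vatinlen,caceres}, and MFD$_\N$ is fixed-parameter tractable in the number of paths~\cite{kloster}.

The problem is solved routinely when assembling RNA transcripts~\cite{pertea} and viral strains~\cite{baaijens}, and when turning a network flow into routes~\cite{hartman}. Its approximation guarantees are mostly stated in terms of the largest flow value $\Vert X\Vert$. For MFD$_\N$, paths of weight one give the trivial ratio $\Vert X\Vert$. Mumey et al.~\cite{mumey} obtained ratio $\lambda^{\log\Vert X\Vert}\log\Vert X\Vert$, where $\lambda$ is the length of a longest path. Logarithmic ratios are known on width-stable graphs~\cite{caceres,grigorjew}, but on general DAGs the parity-fixing algorithm of Grigorjew et al.~\cite{grigorjew} can be off by a factor of $\Omega(\Vert X\Vert)$. To our knowledge, the best published lower bound is the APX-hardness of MFD$_\N$ by Hartman et al.~\cite{hartman}, which holds for flows with three distinct values.

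Negative weights allow a much better guarantee. The \emph{width} of $G$ is the number of paths needed to cover its edges. C\'aceres et al.~\cite{caceres} showed that the optimum of MFD$_\Z$ for a positive flow satisfies
\begin{equation}\label{eq:sandwich}
\wid(G)\;\le\;\mfd_\Z(G,X)\;\le\;(\lceil\log\Vert X\Vert\rceil+1)\cdot\wid(G),
\end{equation}
and that a decomposition meeting the upper bound can be found in polynomial time. They extended this to a more general problem, Minimum Cost Circulation Decomposition (MCCD). They also asked whether other bases than two, or better lower bounds than the width, could be useful, and they left open whether an analogous result holds for non-negative weights.

We start in Section~\ref{sec:Z} by determining the approximability of MFD$_\Z$ up to a constant factor. It is hard to tell even whether the optimum is near the left end or near the right end of~\eqref{eq:sandwich}.

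\begin{theorem}\label{thm:Z}
For every sufficiently large integer $U$ there is a randomised polynomial-time reduction from SAT to flows $(G,X)$ with $1\le X\le U$ such that:
\begin{enumerate}
\item if the formula is satisfiable, then always $\mfd_\Z(G,X)\le\mfd_\N(G,X)\le 4\cdot\wid(G)$;
\item otherwise, with probability at least $1/2$, $\mfd_\Z(G,X)>\frac{\log U}{40}\cdot\wid(G)$.
\end{enumerate}
Hence, unless $\mathsf{NP}=\mathsf{ZPP}$, neither MFD$_\Z$ nor MCCD$_\Z$ can be approximated in polynomial time within a factor of $(\log U)/160$ on inputs with $\Vert X\Vert\le U$.
\end{theorem}

So the algorithm of~\cite{caceres} is optimal up to a constant factor, and in the worst case no efficiently computable lower bound is substantially better than the width.

The reduction starts from linear equations modulo $q$. The weight of a path represents the value of a variable, and an edge tests an equation, since its flow must be the sum of the weights crossing it. The difficulty is that paths which meet at a test can leave it along each other's routes. Thus nothing forces a variable to keep its value from one test to the next, and with negative weights no edge is too small for any path. We allow these exchanges and count them. The graph has $\log q$ rounds of tests, connected at random. A decomposition with $\alpha$ paths per equation has $O(\alpha)$ bits of freedom per equation and round, whereas the random connections impose $\Omega(\log q)$ bits of constraints. Combining random connections with a union bound over solutions is a technique from the hardness of routing~\cite{andrews}.

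In Section~\ref{sec:N} we continue with non-negative weights, and show that no polylogarithmic analogue of the algorithm of~\cite{caceres} exists unless $\mathsf{P}=\mathsf{NP}$.

\begin{theorem}\label{thm:N}
For every $\varepsilon\in(0,1/3)$ and every sufficiently large integer $U$, it is NP-hard to approximate MFD$_\N$ and MCCD$_\N$ within a factor of $U^{1/3-\varepsilon}$ on inputs with $\Vert X\Vert\le U$. This holds even if $X$ takes only three distinct values.
\end{theorem}

Here the three values form a hierarchy. Edges of value one turn MFD$_\N$ into a packing problem in which every unit of unrouted flow costs one path. Their role is similar to that of the central edges in~\cite{caceres} and the diagonal edges in~\cite{grigorjew}. Heavy paths then fill all but one of several parallel routes, and the free route encodes a label. Paths of intermediate weight check that the free routes satisfy the constraints of a two-prover game. Such games were used earlier for the related fixed-cost flow problem~\cite{even,chakrabarty}, in which one pays for edges rather than for paths.

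We complement Theorem~\ref{thm:N} with a simple algorithm. It rounds capacities down, as has been done for $k$-splittable flows~\cite{baier}, and it uses that weights can be restricted to the powers of a base at a bounded loss~\cite{accelerating}.

\begin{theorem}\label{thm:alg}
MFD$_\N$ can be approximated within a factor of $2\sqrt{\Vert X\Vert}$ in polynomial time, using one maximum flow computation.
\end{theorem}

In summary, the best achievable ratio on flows bounded by a constant $U$ is $\Theta(\log U)$ if negative weights are allowed. If they are not, it lies between $U^{1/3-o(1)}$ and $2\sqrt U$. We do not determine the exponent in the second case.

\section{Preliminaries}

Logarithms are to base two, and $[n]=\{1,\dots,n\}$. Our DAGs have a unique source $s$ and a unique sink $t$; all other nodes are \emph{inner}. We allow parallel edges, which can be removed by subdivision. A \emph{flow} is an integer function $X$ on the edges that is conserved at the inner nodes. We write $|X|$ for the total flow leaving $s$, and $\Vert X\Vert=\max_e|X(e)|$. We identify an $s$-$t$ path with its $0/1$ flow.

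\begin{definition}
For $\Y\in\{\N,\Z\}$, let $\mfd_\Y(G,X)$ be the least $k$ such that $X=w_1P_1+\dots+w_kP_k$ for $s$-$t$ paths $P_i$ and weights $w_i\in\Y$. Let $\wid(G)$ be the least number of $s$-$t$ paths covering all edges of $G$.
\end{definition}

A flow $Y\ge0$ is a sum of $|Y|$ paths of weight one. Moreover, a decomposition of $Y$ into at most $|Y|$ paths with positive integer weights can be found in polynomial time~\cite{ahuja}.

In MCCD$_\Y$~\cite{caceres} we are given a directed graph with non-negative edge costs and a circulation $X$. We must write $X=\sum_iw_iY_i$ with $w_i\in\Y$ and non-negative integer circulations $Y_i$, minimising the total cost of the $Y_i$. The optimum is denoted by $\mccd_\Y$. We need a version of the reduction in~\cite{caceres} that does not increase $\Vert X\Vert$.

\begin{lemma}\label{lem:mccd}
Given a flow $X>0$ on a DAG $G$, one can construct in linear time an instance $(G',X')$ of MCCD$_\Y$ such that $X'$ takes the same values as $X$ and $\mccd_\Y(G',X')=\mfd_\Y(G,X)$.
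\end{lemma}
\begin{proof}
Give cost $0$ to all edges of $G$. For each edge $e$ entering $t$, add an edge $e'$ from $t$ to $s$ with cost $1$ and value $X(e)$. Closing each path of a flow decomposition with the edge $e'$ that corresponds to its last edge gives a circulation decomposition with cost $1$ per path. Conversely, the restriction of a circulation $Y_i\ge0$ to $G$ is a flow whose total value equals the cost of $Y_i$. It is a sum of that many paths, and we give each of them weight $w_i$.
\end{proof}

We use two published hardness results. The first concerns linear equations.

\begin{theorem}[H\aa stad~\cite{hastad}]\label{thm:hastad}
Fix $q\ge2$ and $\delta>0$. Given a list of $M$ equations $x+y+z=c$ over $\Z_q$, each in three distinct variables, it is NP-hard to distinguish the case that some assignment satisfies at least $(1-\delta)M$ of them from the case that every assignment satisfies at most $(1/q+\delta)M$.
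\end{theorem}

A \emph{game} $\Gamma$ with $S$ labels consists of a bipartite multigraph with sides $V_L,V_R$ and edge set $F$, and a relation $R_e\subseteq[S]\times[S]$ for every $e\in F$. We call its edges \emph{constraints}. A labelling $f\colon V_L\cup V_R\to[S]$ satisfies $e=(a,b)$ if $(f(a),f(b))\in R_e$. The largest fraction of constraints satisfied by a labelling is $\val(\Gamma)$.

\begin{theorem}[Minzer and Zheng~\cite{minzer}]\label{thm:mz}
For all $\varepsilon,\delta>0$ and every sufficiently large power of two $S$, it is NP-hard to distinguish games with $S$ labels and $\val(\Gamma)\ge1-\delta$ from those with $\val(\Gamma)\le S^{-(1-\varepsilon)}$.
\end{theorem}

\section{Width cannot help more for MFD$_\Z$}\label{sec:Z}

Throughout this section we fix an integer $T\ge255$ and set
\[
q=2^T,\qquad \alpha=\lfloor T/12\rfloor,\qquad W=3q(T+1).
\]
We start from a list of $M$ equations as in Theorem~\ref{thm:hastad}, with $\delta=1/q$. Equation $j$ has right-hand side $c_j\in\{0,\dots,q-1\}$.

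\subsection{A randomly connected flow}

A \emph{slot} is a pair $\sigma=(j,i)\in[M]\times[3]$. Its variable is the $i$-th variable of equation $j$. A permutation of the slots is \emph{admissible} if it maps every slot to a slot with the same variable. We choose admissible permutations $\pi_1,\dots,\pi_T$ uniformly and independently, and define $(G,X)$ as follows.

\begin{itemize}
\item For each \emph{round} $r\in[T]$ and each $j\in[M]$ there is a \emph{gadget} with two nodes $u_{r,j}$ and $v_{r,j}$. Two parallel edges lead from $u_{r,j}$ to $v_{r,j}$: a \emph{test edge} with flow $z_j=c_j+2q$, and a \emph{bypass edge} with flow $3W-z_j$. We also write $v_{0,j}=s$.
\item For each $r\in\{0,\dots,T\}$ and each slot $\sigma=(j,i)$ there is an edge with flow $W$ leaving $v_{r,j}$, called the \emph{link} $(r,\sigma)$.
\item For $r\in[T]$, the three links $(r-1,\pi_r(j,i))$ with $i\in[3]$ enter $u_{r,j}$. The links $(T,\sigma)$ enter $t$.
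\end{itemize}
Every gadget has three incoming and three outgoing links, so $X$ is a flow. Its values satisfy $1\le X\le3W$.

If we continue each link $(r-1,\pi_r(\sigma))$ by the link $(r,\sigma)$, the links split into $3M$ \emph{lanes} from $s$ to $t$. All links of a lane belong to slots with the same variable, which we call the variable of the lane. The three lanes through a gadget of equation $j$ have the three variables of that equation. One path per lane suffices to cover all edges, and $3M$ edges leave $s$. Hence $\wid(G)=3M$.

\begin{lemma}\label{lem:Zyes}
If some assignment satisfies at least $(1-1/q)M$ equations, then $\mfd_\N(G,X)\le10M$ for every choice of the permutations.
\end{lemma}
\begin{proof}
Let $f$ be such an assignment, with values in $\{0,\dots,q-1\}$. We use the following paths, each of which follows a single lane.
\begin{enumerate}
\item Each lane gets a \emph{value path} of weight $f(x)$, where $x$ is its variable, and a path of weight $q$.
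\item For each gadget of a violated equation $j$, one of the lanes through that gadget gets an additional path of weight $z_j$.
\item Each lane gets a last path that brings the total weight on the lane to $W$.
\end{enumerate}
The last weight is positive, since the other weights on a lane add up to less than $2q+3qT<W$. All links now carry the right flow.

In a gadget of a satisfied equation $j$, the three value paths have total weight $c_j$, $c_j+q$ or $c_j+2q$. We send them over the test edge, together with two, one or none of the paths of weight $q$, respectively. In a gadget of a violated equation, we send only its additional path over the test edge. All other paths take the bypass edge. In both cases the test edge receives $z_j$, and so the bypass edge receives $3W-z_j$. We have used at most $9M+TM/q\le10M$ paths.
\end{proof}

\subsection{Few paths cannot keep up with the connections}

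We first analyse a single round, assuming that the residues available on each link are fixed before the permutation is chosen. Let a set $A(\sigma)\subseteq\Z_q$ be given for every slot $\sigma$. We say that a map $\varphi$ from slots to slots \emph{serves} equation $j$ if
\[
c_j\in A(\varphi(j,1))+A(\varphi(j,2))+A(\varphi(j,3)).
\]

\begin{lemma}\label{lem:round}
Suppose that every assignment satisfies at most $2M/q$ equations, and that $|A(\sigma)|\le4^\alpha$ for all $\sigma$. Then a uniformly random admissible permutation serves at least $M/2$ equations with probability at most $2^{(13+6\alpha-T)M/2}$.
\end{lemma}
\begin{proof}
Consider first a random map $\varphi$ that sends each slot, independently, to a uniformly random slot with the same variable. Let $p_j$ be the probability that $\varphi$ serves equation $j$. These $M$ events are independent, since they depend on disjoint sets of slots.

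To bound $\sum_jp_j$, we define a random assignment. Independently for each variable $x$, choose a uniformly random slot $\sigma_x$ with variable $x$, and give $x$ a uniformly random value from $A(\sigma_x)$, or $0$ if this set is empty. The three variables of equation $j$ are distinct, so their chosen slots are distributed as $(\varphi(j,1),\varphi(j,2),\varphi(j,3))$. Therefore the assignment satisfies equation $j$ with probability at least $p_j/64^\alpha$. By the hypothesis,
\[
\sum_jp_j\le pM,\qquad\text{where } p=64^\alpha\cdot\frac2q=2^{1+6\alpha-T}.
\]
Let $h=\lceil M/2\rceil$, and note that $2ep\le1$. The probability that $\varphi$ serves at least $h$ equations is at most
\[
\sum_{|I|=h}\ \prod_{j\in I}p_j\;\le\;\frac{(pM)^h}{h!}\;\le\;\Big(\frac{epM}{h}\Big)^h\;\le\;(2ep)^{M/2}.
\]

Conditioned on being a bijection, $\varphi$ is a uniformly random admissible permutation. If variable $x$ has $d_x$ slots, then $\varphi$ is a bijection with probability $\prod_xd_x!/d_x^{d_x}\ge\prod_xe^{-d_x}=e^{-3M}$. So the probability in the statement is at most $e^{3M}(2ep)^{M/2}=(4e^7\cdot2^{6\alpha-T})^{M/2}$, and $4e^7<2^{13}$.
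\end{proof}

A decomposition is of course chosen after the permutations. The next proof handles this by describing a decomposition in a way that does not refer to them.

\begin{lemma}\label{lem:Zno}
If every assignment satisfies at most $2M/q$ equations, then $\mfd_\Z(G,X)>\alpha M$ with probability at least $1-2^{-MT}$.
\end{lemma}
\begin{proof}
Let $K=\alpha M$. A \emph{plan} for $K$ paths consists of the following data.
\begin{enumerate}
\item The number of paths that start on each of the $3M$ links $(0,\sigma)$. We number the paths in the order of their first links.
\item For each path, a residue in $\Z_q$.
\item For each path and each round $r\in[T]$, an index $i\in[3]$. It says that the path leaves its gadget of round $r$ by the $i$-th outgoing link.
\end{enumerate}
The set of plans does not depend on the permutations. Since $\alpha+3\le T$ and $\log 3<1.6$, its size is at most
\[
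2^{K+3M}\cdot q^K\cdot3^{KT}\;\le\;2^{(1+2.6\alpha)MT}.
\]

Fix a plan. Together with $\pi_1,\dots,\pi_{r-1}$, it determines which paths use each link $(r-1,\sigma)$. Call this link \emph{crowded} if more than $2\alpha$ paths use it. If it is crowded, let $A_r(\sigma)=\emptyset$. Otherwise let $A_r(\sigma)$ be the set of all subset sums, in $\Z_q$, of the residues of the paths using it, including the empty sum. In both cases $|A_r(\sigma)|\le4^\alpha$. We say that the plan \emph{survives} if, for every $r\in[T]$, the permutation $\pi_r$ serves at least $M/2$ equations with respect to the sets $A_r(\sigma)$.

These sets are independent of $\pi_r$. So we can reveal the permutations one at a time and apply Lemma~\ref{lem:round} in each round. It follows that a fixed plan survives with probability at most $2^{(13+6\alpha-T)MT/2}$. As $\alpha\le T/12$ and $T\ge255$, the probability that some plan survives is at most
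\[
2^{(7.5+5.6\alpha-T/2)MT}\;\le\;2^{(7.5-T/30)MT}\;\le\;2^{-MT}.
\]

It remains to show that some plan survives whenever $\mfd_\Z(G,X)\le K$. Take a decomposition with exactly $K$ paths, adding paths of weight zero if necessary. Let its plan record the routes of the paths and their weights modulo $q$. Fix a round $r$. Every path uses exactly one link of the form $(r-1,\sigma)$, so at most $K/(2\alpha)=M/2$ of these links are crowded. Hence at least $M/2$ gadgets of round $r$ have no crowded incoming link. Consider such a gadget, belonging to equation $j$. The weights of the paths on its test edge add up to $z_j\equiv c_j\pmod q$. Grouping these paths by their incoming links shows that $\pi_r$ serves equation $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Given a large $U$, let $T=\lfloor\log U-2\log\log U\rfloor$. Then $T\ge255$ and $\Vert X\Vert\le 9\cdot2^T(T+1)\le U$. We compose the reduction of Theorem~\ref{thm:hastad} with the construction above, which takes polynomial time because $T$ is a constant. In the satisfiable case, Lemma~\ref{lem:Zyes} gives $\mfd_\N(G,X)\le10M\le4\cdot\wid(G)$. In the other case, Lemma~\ref{lem:Zno} gives $\mfd_\Z(G,X)>\frac\alpha3\cdot\wid(G)$ with probability at least $1-2^{-MT}$. Since $\alpha/3=(1-o(1))(\log U)/36$, this proves both items.

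Suppose that some polynomial-time algorithm has ratio $(\log U)/160$. We run it on $(G,X)$ and accept if it returns at most $\frac{\log U}{40}\cdot3M$ paths. We then always accept a satisfiable formula, and we reject an unsatisfiable one with probability at least $1/2$. Thus $\mathsf{NP}\subseteq\mathsf{coRP}$, which implies $\mathsf{NP}=\mathsf{ZPP}$. The claim for MCCD$_\Z$ follows from Lemma~\ref{lem:mccd}.
\end{proof}

\section{Large values hinder MFD$_\N$}\label{sec:N}

We first give the algorithm. We then prove the lower bound in two steps, passing through a packing problem.

\subsection{Two weights give a square-root approximation}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $U=\Vert X\Vert\ge1$ and $B=\lceil\sqrt U\rceil$. Compute a maximum integer flow $Y$ for the capacities $\lfloor X(e)/B\rfloor$. Decompose $Y$ into at most $|Y|$ paths and multiply their weights by $B$. Then decompose the non-negative flow $X-BY$ into at most $|X|-B|Y|$ paths.

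Let $X=\sum_{i=1}^kw_iP_i$ be an optimal decomposition, and note that $w_i\le U$ for all $i$. The flow $\sum_i\lfloor w_i/B\rfloor P_i$ respects the capacities above. As $Y$ is maximum, $|X|-B|Y|\le\sum_i(w_i\bmod B)\le k(B-1)$. Also $|Y|\le|X|/B\le kU/B$. Both bounds are at most $k\sqrt U$.
\end{proof}

\subsection{From packings to flows}

In an instance of MFD every edge must be saturated. It is easier to design a reduction when edges may remain partly unused, and we now show that this freedom comes at no loss.

\begin{definition}
A \emph{network} $(H,c)$ is a DAG $H$ with positive integer capacities $c$, in which the edges leaving $s$ and the edges entering $t$ have the same total capacity $\Phi$. A \emph{packing} is a family of $s$-$t$ paths with positive integer weights whose weighted sum $Y$ satisfies $Y\le c$. Its \emph{cost} is the number of its paths plus $\Phi-|Y|$. We write $\cost(H,c)$ for the minimum cost of a packing.
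\end{definition}

\begin{lemma}\label{lem:packing}
Let $(H,c)$ be a network with at least one inner node, and let $C$ be the sum of all its capacities. In time polynomial in $C$ one can construct a flow $X$ on a DAG $G$ such that every value of $X$ is $1$ or a capacity of $H$, and
\[
\mfd_\N(G,X)=C\cdot(1+\cost(H,c)).
\]
\end{lemma}
\begin{proof}
Take $C$ copies of $H$ that share only $s$ and $t$, and set $X=c$ on each of them. List their inner nodes as $v_1,\dots,v_N$, one copy after another, each in topological order. Let $a_j$ be the total capacity leaving $v_j$, let $b_j$ be the total capacity entering $v_j$, and put $y_j=C+\sum_{i\le j}(b_i-a_i)$. Over a whole copy, the $a_i$ and the $b_i$ both add up to $C-\Phi$. Therefore $y_j\le2C$ and $y_{j-1}-a_j\ge\Phi>0$ for all $j$.

Add nodes $g_1,\dots,g_{N-1}$, and write $g_0=s$ and $g_N=t$. For each $j\in[N]$ add the following \emph{unit edges}, each with flow $1$:
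\begin{itemize}
\item $a_j$ edges from $g_{j-1}$ to $v_j$,
\item $b_j$ edges from $v_j$ to $g_j$,
\item $y_{j-1}-a_j$ edges from $g_{j-1}$ to $g_j$.
\end{itemize}
The order $g_0,v_1,g_1,\dots,v_N,g_N$ is topological. Each $v_j$ receives and sends $a_j+b_j$ units, and each inner node $g_j$ receives and sends $y_j$ units. So $X$ is a flow, and $|X|=C+C\Phi$.

For the upper bound, use an optimal packing, with weighted sum $Y$, in every copy. What remains of $X$ is a non-negative flow of value $C+C(\Phi-|Y|)$, which we decompose into paths of weight one. This gives $C(1+\cost(H,c))$ paths in total.

For the lower bound, consider any decomposition with positive weights. A path of weight at least two uses no unit edge, so it stays in one copy. Thus these paths form a packing in each copy $i$, say with $k_i$ paths and weighted sum $Y_i$. The number of paths of weight one is $|X|-\sum_i|Y_i|$. Hence the decomposition has $C+\sum_i(k_i+\Phi-|Y_i|)\ge C(1+\cost(H,c))$ paths.
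\end{proof}

\subsection{From games to packings}

We call a game \emph{regular} if both sides have the same number $n$ of vertices and, for some integer $\Delta\ge 1$, all degrees lie between $\Delta$ and $2\Delta$. In that case $n\Delta\le|F|\le2n\Delta$. The following preprocessing is standard.

\begin{lemma}\label{lem:regular}
A game $\Gamma$ can be turned in polynomial time into a regular game $\Gamma'$ with the same labels such that $1-\val(\Gamma')\le2(1-\val(\Gamma))$ and $\val(\Gamma')\le2\val(\Gamma)$.
\end{lemma}
\begin{proof}
Let $\Gamma$ have $\nu$ constraints. Replace each vertex $w$ by $\deg(w)$ copies, so that each side has $\nu$ vertices. For each constraint $e=(a,b)$, join every copy of $a$ to every copy of $b$ by $\lceil\nu^2/(\deg(a)\deg(b))\rceil$ constraints with relation $R_e$. Each old constraint yields between $\nu^2$ and $2\nu^2$ new ones, spread evenly over the copies of each endpoint. So all degrees lie between $\nu^2$ and $2\nu^2$. For the first inequality, give all copies of a vertex its label in an optimal labelling of $\Gamma$. For the second, take an optimal labelling of $\Gamma'$ and give each vertex of $\Gamma$ the label of a uniformly random copy. In expectation this satisfies at least a $\val(\Gamma')/2$ fraction of the constraints.
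\end{proof}

Fix a regular game $\Gamma$ with $S$ labels and an integer $\alpha\ge1$. We set
\[
B=8\alpha,\qquad Q=96\alpha BS,\qquad \Lambda=\Delta Q/B,\qquad k=n\Lambda,\qquad J=\lceil|F|/2\rceil.
\]
Note that $Q/B$ and $\Lambda$ are multiples of $S$, and that $J\le n\Delta$. We now define a network $(H,c)$ with capacities $B$ and $Q$. It has $\Lambda$ \emph{rounds}, grouped into \emph{phases} of $S$ consecutive rounds.

\paragraph{Yards.} For each vertex $w$ of the game and each phase there is a subnetwork called a \emph{yard}. All its edges have capacity $Q$, and different yards share only $s$ and $t$. A yard contains $S$ internally disjoint $s$-$t$ paths, called \emph{rails}, one for each label $\ell\in[S]$. Each rail goes through the rounds of the phase in order. In round $\lambda$, rail $\ell$ visits
\begin{enumerate}
\item an \emph{exit node};
\item for each constraint $e$ incident to $w$, two consecutive nodes; the rail edge between them is the \emph{check edge} $(w,\ell,e,\lambda)$;
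\item an \emph{entry node}.
\end{enumerate}
For each of its rounds, the yard has two more nodes. The \emph{collector} receives an \emph{exit edge} from each of the $S$ exit nodes, and has one edge to $t$. The \emph{distributor} receives one edge from $s$, and has an edge to each of the $S$ entry nodes.

\paragraph{Cables.} A \emph{cable} is a set of $Q/B$ parallel edges of capacity $B$. We add nodes $h_0,\dots,h_\Lambda$, with $J$ cables from $s$ to $h_0$ and $J$ cables from $h_\Lambda$ to $t$. For each round $\lambda$ and each constraint $e=(a,b)$, where $a\in V_L$, we add
\begin{itemize}
\item for each $\ell$, a cable from $h_{\lambda-1}$ to the tail of $(a,\ell,e,\lambda)$;
\item for each $(\ell,\ell')\in R_e$, a \emph{middle cable} from the head of $(a,\ell,e,\lambda)$ to the tail of $(b,\ell',e,\lambda)$;
\item for each $\ell'$, a cable from the head of $(b,\ell',e,\lambda)$ to $h_\lambda$.
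\end{itemize}

The graph is acyclic. A topological order starts with $s,h_0$ and ends with $t$. In between it lists, for $\lambda=1,\dots,\Lambda$, the round-$\lambda$ nodes of the yards of $V_L$, then those of the yards of $V_R$, and then $h_\lambda$. There are $2k/S$ yards, and each has capacity $2SQ$ out of $s$ and into $t$. Hence $(H,c)$ is a network with
\[
\Phi=4kQ+JQ.
\]

\begin{lemma}\label{lem:Nyes}
If $\val(\Gamma)\ge1/2$, then $\cost(H,c)\le5k$.
\end{lemma}
\begin{proof}
Let $f$ be a labelling that satisfies at least $J$ constraints. In each yard of a vertex $w$ we use $2S$ paths of weight $Q$. One path runs along each rail other than rail $f(w)$. The remaining $S+1$ paths use rail $f(w)$. The first of them starts on this rail and leaves it at the first exit node. In each of the $S$ rounds, a new path enters the rail from the distributor and leaves it at the next exit node, or reaches $t$ if the round is the last one of the phase. All check edges of rail $f(w)$ remain free.

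Next, choose $J$ satisfied constraints. For each of them, say $e=(a,b)$, send $Q/B$ paths of weight $B$ from $s$ to $h_0$ on a cable of their own. In each round $\lambda$ they go from $h_{\lambda-1}$ to $h_\lambda$ through the check edges $(a,f(a),e,\lambda)$ and $(b,f(b),e,\lambda)$, which are joined by a middle cable. They reach $t$ on a cable of their own.

This packing has value $\Phi$, and it has $4k+JQ/B\le5k$ paths.
\end{proof}

For the converse, the idea is as follows. In a cheap packing, paths too heavy for the cables fill the rails almost completely, except where such paths have just left by an exit edge. Few exit edges are used, so the free capacity lies on few rails. The flow on the cables has to pass through this free capacity, and so it reveals consistent labels.

\begin{lemma}\label{lem:Nno}
If $\cost(H,c)\le\alpha k$, then $\val(\Gamma)\ge1/(384\alpha)$.
\end{lemma}
\begin{proof}
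Let $K=\alpha k$, and fix a packing of cost at most $K$. It has at most $K$ paths, and its value is at least $\Phi-K$. Call a path \emph{heavy} if its weight exceeds $B$, and \emph{light} otherwise. A heavy path uses no cable, so it stays in one yard.

\emph{Choosing a round.} The \emph{deficit} of a yard is $2SQ$ minus the total weight of its heavy paths, and it is non-negative. The light paths have total weight at most $KB$. So the heavy paths have total weight at least $\Phi-K-KB\ge4kQ-2KB$, and the deficits of all yards add up to at most $2KB$.

For a vertex $w$ and a round $\lambda$, let $d_{w,\lambda}$ be the deficit of the yard of $w$ that contains round $\lambda$. Let $Q\mu_{w,\lambda}(\ell)$ be the weight of the heavy paths on the exit edge of its rail $\ell$ in round $\lambda$, and let $L_{w,\lambda}=\{\ell\mid\mu_{w,\lambda}(\ell)>0\}$. The edge from the collector to $t$ has capacity $Q$, so $\sum_\ell\mu_{w,\lambda}(\ell)\le1$. A path uses at most one exit edge, so $\sum_{w,\lambda}|L_{w,\lambda}|\le K$.

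For a uniformly random round $\lambda$, the expectation of $\sum_wd_{w,\lambda}$ is thus at most $2KBS/\Lambda=2\alpha nBS$, and that of $\sum_w|L_{w,\lambda}|$ is at most $K/\Lambda=\alpha n$. By Markov's inequality there is a round $\lambda$ with
\begin{equation}\label{eq:goodround}
\sum_wd_{w,\lambda}\le6\alpha nBS\qquad\text{and}\qquad\sum_w|L_{w,\lambda}|\le3\alpha n.
\end{equation}
We fix this round and drop the subscript $\lambda$.

\emph{Bounding the free capacity.} Let $\lambda$ be the $j$-th round of its phase, and consider the yard of $w$. Let $Q-\theta_w(\ell)$ be the weight of the heavy paths that reach the exit node of rail $\ell$ in round $\lambda$; clearly $\theta_w(\ell)\ge0$. Heavy paths of total weight at least $(S+j-1)Q-d_w$ enter the yard on the first edges of the rails or through the first $j-1$ distributors. At most $(j-1)Q$ of this weight leaves through the first $j-1$ collectors, and the rest reaches the exit nodes of round $\lambda$. Hence
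\begin{equation}\label{eq:theta}
\sum_\ell\theta_w(\ell)\le d_w.
\end{equation}
No heavy path can join or leave a rail strictly between an exit node and the following entry node. So the light paths on any check edge $(w,\ell,e,\lambda)$ have total weight at most
\begin{equation}\label{eq:room}
\theta_w(\ell)+Q\mu_w(\ell).
\end{equation}

\emph{The middle cables carry much flow.} Let $m_e$ be the weight of the paths on the middle cables of constraint $e$ in round $\lambda$. Cut the topological order above immediately after the round-$\lambda$ nodes of the yards of $V_L$. The only cables crossing this cut are the middle cables of round $\lambda$. A yard with $i$ of its rounds before the cut contributes $S$ rail edges, $i$ edges from collectors to $t$, and $S-i$ edges from $s$ to distributors. Their capacity is $2SQ$, so all yards together contribute $4kQ$. Since $K=n\Delta Q/8\le|F|Q/8$, we obtain
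\begin{equation}\label{eq:middle}
\sum_{e\in F}m_e\;\ge\;\Phi-K-4kQ\;=\;JQ-K\;\ge\;\tfrac38|F|Q.
\end{equation}

\emph{Finding a labelling.} For $e=(a,b)$, let $Z_e$ be the set of labels $\ell$ such that $(\ell,\ell')\in R_e$ for some $\ell'\in L_b$, and write $\mu_a(Z_e)=\sum_{\ell\in Z_e}\mu_a(\ell)$. A path on the middle cable for $(\ell,\ell')$ is light. It uses both check edges $(a,\ell,e,\lambda)$ and $(b,\ell',e,\lambda)$, because the first is the only edge entering the tail of this cable and the second is the only edge leaving its head.

By \eqref{eq:theta} and \eqref{eq:room} for $a$, the middle cables with $\ell\in Z_e$ carry at most $d_a+Q\mu_a(Z_e)$. The other middle cables have $\mu_b(\ell')=0$, so by \eqref{eq:theta} and \eqref{eq:room} for $b$ they carry at most $d_b$. Thus
\[
m_e\le Q\mu_a(Z_e)+d_a+d_b.
\]
By \eqref{eq:goodround}, the terms $d_a+d_b$ over all constraints add up to at most $2\Delta\cdot6\alpha nBS=n\Delta Q/8\le|F|Q/8$. Together with \eqref{eq:middle} this gives
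\[
\sum_{e=(a,b)\in F}\mu_a(Z_e)\ge|F|/4.
\]
Again by \eqref{eq:goodround}, at most $n/16$ vertices $b\in V_R$ have $|L_b|>48\alpha$. They are incident to at most $n\Delta/8\le|F|/8$ constraints. Every term of the last sum is at most $1$, so the other constraints contribute at least $|F|/8$ to it.

We now label the vertices independently at random. A vertex $a\in V_L$ gets label $\ell$ with probability $\mu_a(\ell)$, and an arbitrary label with the remaining probability. A vertex $b\in V_R$ gets a uniformly random label from $L_b$, or an arbitrary label if $L_b$ is empty. A constraint $e=(a,b)$ with $|L_b|\le48\alpha$ is satisfied with probability at least $\mu_a(Z_e)/(48\alpha)$. So at least $|F|/(384\alpha)$ constraints are satisfied in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Given a large $U$, let $S$ be the largest power of two with $S^3\le U$, and let $\alpha=\lfloor S^{1-\varepsilon}/800\rfloor$. By Theorem~\ref{thm:mz} with $\delta=1/4$ and by Lemma~\ref{lem:regular}, it is NP-hard to distinguish regular games with $S$ labels and $\val(\Gamma)\ge1/2$ from those with
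\[
\val(\Gamma)\le2S^{-(1-\varepsilon)}<\frac1{384\alpha}.
\]
Construct $(H,c)$ as above, and let $(G,X)$ be the flow given by Lemma~\ref{lem:packing}. This takes polynomial time, since $S$ and $\alpha$ are constants. The values of $X$ are $1$, $B$ and $Q$, and $Q=768\alpha^2S\le S^3\le U$.

In the first case, Lemma~\ref{lem:Nyes} gives $\mfd_\N(G,X)\le C(1+5k)\le6Ck$. In the second case, Lemma~\ref{lem:Nno} gives $\mfd_\N(G,X)>\alpha Ck$. So it is NP-hard to approximate within a factor of $\alpha/6$. Since $S^{1-\varepsilon}\ge U^{(1-\varepsilon)/3}/2$, we have $\alpha/6\ge U^{1/3-\varepsilon}$ for large $U$. The claim for MCCD$_\N$ follows from Lemma~\ref{lem:mccd}.
\end{proof}

\section{Conclusions}

We have shown that the approximability of MFD$_\Z$ and MCCD$_\Z$ is logarithmic in the largest flow value, with the width-based algorithm of C\'aceres et al.\ being optimal up to a constant factor. For MFD$_\N$ it is polynomial in the largest flow value. The sign of the weights therefore makes an exponential difference, already for flows bounded by a constant.

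Several questions remain. What is the right exponent for MFD$_\N$ between $1/3$ and $1/2$? Our exponent comes from three factors in $Q$, each about as large as the gap: the number of labels, the cable capacity, and the allowed increase in the number of paths. Can the reduction of Theorem~\ref{thm:Z} be derandomised? Does its bound persist when $\Vert X\Vert$ grows polynomially with the size of the graph? Finally, our lower bounds do not cover width-stable or series-parallel graphs. Can the logarithmic ratios known for these classes be improved?

\end{document}
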